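\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\HA{\mathsf{HA}}
\newcommand\PA{\mathsf{PA}}
\newcommand\HAS{\mathsf{HAS}}
\newcommand\Zt{\mathsf{Z}_2}
\newcommand\IZF{\mathsf{IZF}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\GL{\mathsf{GL}}
\newcommand\ER{\mathsf{ER}}
\newcommand\HP{\mathsf{HP}}
\newcommand\IPC{\mathsf{IPC}}
\newcommand\tri{\triangle}
\newcommand\Dec{\mathrm{Dec}}
\newcommand\Mv{\mathrm{Mv}}
\newcommand\RFN{\mathrm{RFN}}
\newcommand\cone{\mathrm{cone}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\set[1]{\{#1\}}

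\title{The Joint Provability Logic of Intuitionistic and Classical Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We axiomatize the bimodal provability logic of Heyting Arithmetic and Peano Arithmetic and prove that it is decidable.
More generally, we determine the joint provability logic of towers of intuitionistic theories and their classical counterparts, such as $\HA$, $\PA$, $\HAS$, $\Zt$, $\IZF$, $\ZF$, with one modality for each theory.
The logic has mixed principles that do not follow from the unimodal logics and $\Pi_2$-conservativity.
Both the provability logic of $\HA$ and the bimodal logic $\ER$ can be read off from it, and our proof presupposes neither of their completeness theorems.
\end{abstract}

\section{Introduction}

Provability logic asks which laws of a provability predicate can be written in a propositional modal language.
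For classical arithmetic the answer is Solovay's theorem \cite{Sol}: the schemata that $\PA$ proves about its own provability are the theorems of $\GL$.

With two modalities one can also ask how two theories are related.
If the second theory proves local reflection for the first, as $\ZF$ does for $\PA$, the answer is the logic $\ER$ of Carlson \cite{Car} and Montagna \cite{Mon}.
Beklemishev \cite{Bek94,Bek96} found the logics of several other natural pairs, and describing the bimodal provability logics is one of the main problems of the area \cite{BV}.
Recently, Sierra Miranda and Studer \cite{SS} gave cut-free calculi for $\ER$ and two of its subsystems, and Becker and Sierra Miranda \cite{BS} derived the arithmetical completeness of $\ER$ from proof search.
In all this work both theories are classical.

For intuitionistic theories a single modality is already difficult.
The provability logic of Heyting Arithmetic $\HA$ was open for about four decades.
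Visser \cite{Vis} and Iemhoff \cite{Iem03} organized its known principles, Ardeshir and Mojtahedi \cite{AM} settled the case of $\Sigma_1$-substitutions (see also \cite{VZ}), and Mojtahedi \cite{Moj} finally axiomatized the logic and proved it decidable.
In \cite{Moj19}, $\HA$ and $\PA$ occur together as object theory and metatheory, but there is still one modality.

In this paper, we determine what constructive and classical provability have to do with each other.
Write $\Box$ for provability in $\HA$ and $\tri$ for provability in $\PA$.
A typical law of this pair is
\begin{equation}\label{eq:mixed}
  \Box(\phi\vee\psi)\wedge\tri\neg\phi\to\Box\psi .
\end{equation}
Indeed, a constructive proof of $\phi\vee\psi$ contains a program that selects a disjunct.
A classical refutation of $\phi$ gives a classical proof that the program selects $\psi$.
This last statement is $\Sigma_1$, so it also has a constructive proof.
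Our main contributions are the following.
\begin{enumerate}
\item We give an explicit logic $\HP_0$ and prove that it is the bimodal provability logic of $(\HA,\PA)$.
To our knowledge, this is the first such theorem for two theories with different underlying logics.
\item We prove the same for a logic $\HP_n$ and any \emph{tower} of $n+1$ such pairs linked by reflection (Theorem~\ref{th:main}).
The leading example adds second-order arithmetic $(\HAS,\Zt)$ and set theory $(\IZF,\ZF)$, assuming that $\ZF$ is $\Sigma_1$-sound.
\item We show that $\HP_n$ is decidable. Hence so is the joint logic of any selection of theories from a tower.
\item We axiomatize the purely intuitionistic fragment. For $(\HA,\IZF)$ this is an intuitionistic counterpart of the Carlson--Montagna theorem.
\end{enumerate}

Let us comment on the method and its sources.
From an unprovable formula we extract a finite tree whose nodes carry sets of types.
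These sets are closed under tight predecessors, a notion from the work of Ghilardi \cite{Ghi} and Iemhoff \cite{Iem01} on admissible rules.
The tree is embedded in \emph{classical} arithmetic by a Solovay function with two kinds of moves.
One kind has to lower a rank, a device of Berarducci \cite{Ber} and Shavrukov \cite{Sha}; two kinds of moves also occur in \cite{AM,VZ}.
The resulting classical theories are glued into intuitionistic ones, in the spirit of Smory\'nski \cite{Smo}.
Finally, we assign types to \emph{all} relevant prime extensions of $\HA$ in finitely many definable layers, and read off the realization.
This step does the work of the relative projective substitutions in \cite{Moj}.
It lets classical and intuitionistic theories of different strength receive different types over the same $\Sigma_1$-information.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} introduces prime filters, towers and the logics $\HP_n$, and states the main theorem.
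Section~\ref{sec:sound} proves soundness.
Section~\ref{sec:diagrams} turns an unprovable formula into a finite diagram, and Section~\ref{sec:complete} embeds diagrams in arithmetic.
Section~\ref{sec:cons} draws the consequences.
The appendix checks that our examples are towers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Prime filters}

The notions of this subsection will be applied both to modal formulas and to arithmetical sentences.
So let $\mathcal L$ be a language containing $\bot$ and closed under $\wedge,\vee,\to$.
Let $\Sigma\subseteq\mathcal L$ contain $\bot$ and $\top$ and be closed under $\wedge$ and $\vee$.

A \emph{filter} is a subset of $\mathcal L$ that contains all instances of theorems of intuitionistic propositional logic $\IPC$ and is closed under modus ponens.
It is \emph{consistent} if it omits $\bot$.
It is \emph{prime} if it is consistent and contains a disjunct of each of its disjunctions.
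We write $X+Y$ for the filter generated by $X\cup Y$, and $\Sigma(X)$ for $X\cap\Sigma$.
We use the prime filter theorem freely: if $J\neq\varnothing$ is closed under $\vee$ up to equivalence, then a filter disjoint from $J$ extends to a maximal such filter, and the latter is prime.

\begin{definition}
Let $\tau\in\Sigma$, let $k\geq0$, let $\alpha_1,\dots,\alpha_k,\beta\in\mathcal L$, and put $\alpha=\tau\vee\alpha_1\vee\dots\vee\alpha_k$.
The pair
\[
  \Bigl(\ (\alpha\to\beta)\to\alpha,\quad \tau\vee\bigvee_{1\leq l\leq k}\bigl((\alpha\to\beta)\to\alpha_l\bigr)\ \Bigr)
\]
is called a \emph{Visser step}.
A filter is \emph{Visser-closed} if it contains the second member of a Visser step whenever it contains the first.
\end{definition}

\begin{definition}
Let $Q_1,\dots,Q_m$ be prime filters, $m\geq1$, and let $X=\bigcap_jQ_j$.
A prime filter $Q\subseteq X$ is a \emph{tight predecessor} of $Q_1,\dots,Q_m$ if $\gamma\to\beta\in Q$ for all $\gamma\notin Q$ and $\beta\in X$.
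A filter $E$ has the \emph{extension property} if any prime filters $Q_1,\dots,Q_m\supseteq E$ have a tight predecessor $Q\supseteq E$ with $\Sigma(Q)=\Sigma(E)$.
\end{definition}

The next lemma adapts an argument of Iemhoff \cite{Iem01} so that it keeps track of $\Sigma$.

\begin{lemma}\label{lm:tight}
We have the following.
\begin{enumerate}
\item Every Visser-closed prime filter has the extension property.
\item If $Q$ is a tight predecessor of $Q_1,\dots,Q_m$, then every prime filter $Q'\supsetneq Q$ contains some $Q_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1.
Let $E$ be such a filter, let $Q_1,\dots,Q_m\supseteq E$ be prime, and put $X=\bigcap_jQ_j$.
Let $J$ consist of the disjunctions $\tau\vee\alpha_1\vee\dots\vee\alpha_k$ with $\tau\in\Sigma\setminus E$ and all $\alpha_l\notin X$.
Since $E$ is prime, $J$ is closed under $\vee$ up to equivalence.
Put $I=\set{\alpha\to\beta\mid\alpha\in J,\ \beta\in X}$, so that $I\subseteq X$.

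Suppose that $E+I$ meets $J$.
Take the disjunction of the members of $J$ involved, and the conjunction of the members of $X$ involved.
This gives $\alpha=\tau\vee\alpha_1\vee\dots\vee\alpha_k\in J$ and $\beta\in X$ with $(\alpha\to\beta)\to\alpha\in E$.
As $E$ is Visser-closed and prime and $\tau\notin E$, some $(\alpha\to\beta)\to\alpha_l$ lies in $E\subseteq X$.
But $\alpha\to\beta\in X$, so $\alpha_l\in X$, a contradiction.

Hence there is a filter $Q\supseteq E+I$ that is maximal among those disjoint from $J$.
It is prime, $Q\subseteq X$, and $\Sigma(Q)=\Sigma(E)$.
Let $\gamma\notin Q$ and $\beta\in X$.
By maximality, $\gamma\to\alpha\in Q$ for some $\alpha\in J$.
Since $\alpha\to\beta\in I$, we get $\gamma\to\beta\in Q$.

Proof of 2.
Using any $\gamma\in Q'\setminus Q$ we obtain $\bigcap_jQ_j\subseteq Q'$.
If there were $\beta_j\in Q_j\setminus Q'$ for every $j$, then $\bigvee_j\beta_j\in Q'$ would contradict primeness.
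\end{proof}

\subsection{Towers of theories}

We work in the language of arithmetic and use symbols for primitive recursive functions as usual.
Here $\Sigma$ is the set of sentences that are $\HA$-equivalent to $\exists x\,\delta(x)$ for a quantifier-free $\delta$.
The letters $S,T$ range over $\Sigma$.
A \emph{theory} is given by a primitive recursive set of axioms and by its logic, intuitionistic or classical.
A theory in a richer language is identified with its set of arithmetical theorems, axiomatized by Craig's trick.
We write $\set{e}(x)=y$ for the usual $\Sigma_1$-formula, and we put
\[
  \Dec:=\forall x\,\bigl(\exists y\,\set{x}(x)=y\ \vee\ \neg\exists y\,\set{x}(x)=y\bigr).
\]

\begin{definition}
Let $H$ be an intuitionistic and $C$ a classical theory, with standard provability predicates $\Box$ and $\tri$.
The pair $(H,C)$ is \emph{adequate} if $\PA$ proves $\HA\subseteq H\subseteq C$ and every instance of the following schemata:
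\begin{itemize}
\item[(A1)] $\tri(S\to T)\to\Box(S\to T)$;
\item[(A2)] $\Box\,\forall x\exists y\,F(x,y)\to\exists e\,\Box\,\forall x\exists y\,(\set{\dot e}(x)=y\wedge F(x,y))$;
\item[(A3)] $\Box(S\to A)\to\Box(S\to B)$, where $(A,B)$ is a Visser step;
\item[(A4)] $\Box\neg(\neg\Dec\wedge S\wedge\neg T)\to\Box\neg(S\wedge\neg T)$.
\end{itemize}
A \emph{tower} is a sequence $(H_i,C_i)_{i\leq n}$ of adequate pairs, with predicates $\Box_i,\tri_i$, such that $C_n$ is $\Sigma_1$-sound and for all $i<j\leq n$:
\begin{enumerate}
\item $\PA$ proves $H_i\subseteq H_j$ and $C_i\subseteq C_j$;
\item $H_j\vdash\Box_iA\to A$ and $C_j\vdash\tri_iA\to A$ for all sentences $A$.
\end{enumerate}
\end{definition}

Conditions (A1)--(A4) are formalized versions of familiar facts: $\Pi_2$-conservativity, Church's rule, Visser's rule, and the consistency of Church's thesis.
Any nonempty subsequence of a tower is a tower.
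The following is checked in the appendix.
There $\RFN(C)$ is the uniform reflection schema for $C$, and $\IZF$ is formulated with Collection.

\begin{proposition}\label{pr:towers}
We have the following.
\begin{enumerate}
\item The pair $(\HA,\PA)$ is a tower. If $\ZF$ is $\Sigma_1$-sound, so is the sequence $(\HA,\PA)$, $(\HAS,\Zt)$, $(\IZF,\ZF)$.
\item Let $C_0=\PA,C_1,\dots,C_n$ be $\Sigma_1$-sound classical theories such that $\PA$ proves $C_i+\RFN(C_i)\subseteq C_{i+1}$ for $i<n$.
Then there are $H_0=\HA,H_1,\dots,H_n$ such that $(H_i,C_i)_{i\leq n}$ is a tower.
\end{enumerate}
\end{proposition}

We will use three standard facts about arithmetic.
First, $\PA\vdash S\to T$ implies $\HA\vdash S\to T$ \cite{Fri}.
Second, $\HA$ proves the derivability conditions and $\Sigma_1$-completeness for $\Box_i$ and $\tri_i$.
Third, let $\tri_i^rA$ say that $A$ is provable from the axioms of $C_i$ with G\"odel numbers at most $r$.
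Since $\PA$ verifiably proves reflection for predicate logic (see \cite{KL,Ber}), for every sentence $A$ we have
\begin{equation}\label{eq:refl}
  \PA\vdash\forall r\,\tri_i(\tri_i^{\dot r}A\to A).
\end{equation}

\subsection{The logic $\HP_n$}

Modal formulas are built from propositional variables and $\bot$ using $\wedge,\vee,\to$ and the modalities $\Box_i,\tri_i$ for $i\leq n$.
A \emph{modal atom} is a formula $\Box_i\phi$ or $\tri_i\phi$.
In this language, $\Sigma$ is the closure of the modal atoms, $\bot$ and $\top$ under $\wedge$ and $\vee$.
The letters $\sigma,\tau$ range over $\Sigma$.
\emph{Contexts} are given by the grammar
\[
  \cK::=[\;]\ \mid\ \sigma\to(\psi\vee\cK),
\]
where $\psi$ is any formula. We write $\cK[\phi]$ for the result of filling the hole with $\phi$.

\begin{definition}
The logic $\HP_n$ is the least filter that is closed under the rule $\phi/\Box_0\phi$ and contains the following schemata, where $O$ is any modality and $i<j$:
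\begin{align*}
&(\mathrm K)&&O(\phi\to\psi)\to(O\phi\to O\psi)\\
&(\mathrm L)&&O(O\phi\to\phi)\to O\phi\\
&(\Sigma)&&\sigma\to\Box_0\sigma\\
&(\mathrm M)&&\Box_i\phi\to\tri_i\phi,\qquad\Box_i\phi\to\Box_j\phi,\qquad\tri_i\phi\to\tri_j\phi\\
&(\mathrm{EM})&&\tri_0(\phi\vee\neg\phi)\\
&(\mathrm{Le})&&\Box_i\cK[\phi]\to\Box_i\cK[\Box_i\phi]\\
&(\mathrm V)&&\Box_i\cK[\phi]\to\Box_i\cK[\phi']\qquad\text{for Visser steps }(\phi,\phi')\\
&(\mathrm{Mix})&&\tri_i(\phi\to\tau)\to(\Box_i\cK[\phi]\to\Box_i\cK[\tau])\\
&(\mathrm{ER})&&\Box_j(\Box_i\phi\to\phi),\qquad\tri_j(\tri_i\phi\to\phi)\\
&(\mathrm{DP})&&\Box_j\bigl(\Box_i(\phi\vee\psi)\to\Box_i\phi\vee\Box_i\psi\bigr)
\end{align*}
Schemata that do not mention $j$ are taken for all $i\leq n$.
\end{definition}

For $n=0$ the last two lines are absent.
Schemata (Le) and (V) are the principles of Leivant and Visser.
Putting them in contexts replaces the disjunction and Montagna rules of preservativity logic \cite{Vis,Iem03}.
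Principle~\eqref{eq:mixed} follows from (Mix) with $\tau=\bot$ and $\cK=\top\to(\psi\vee[\;])$.

Given a tower, a \emph{realization} $*$ maps variables to arithmetical sentences, commutes with the connectives, and reads $\Box_i,\tri_i$ as the provability predicates of $H_i,C_i$.

\begin{theorem}\label{th:main}
Let $(H_i,C_i)_{i\leq n}$ be a tower. For every modal formula $\phi$, the following are equivalent.
\begin{enumerate}
\item $\HP_n\vdash\phi$.
\item $\HA\vdash\phi^*$ for every realization $*$.
\item $H_0\vdash\phi^*$ for every realization $*$.
\end{enumerate}
\end{theorem}

The step from 1 to 2 is Theorem~\ref{th:sound}, and the step from 2 to 3 is trivial.
The step from 3 to 1 follows from Theorems~\ref{th:diagram} and~\ref{th:complete}.
For a filter $X$ in either language we will write
\[
  \Gamma_i(X)=\set{\phi\mid\Box_i\phi\in X},\qquad\Delta_i(X)=\set{\phi\mid\tri_i\phi\in X}.
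\]
These sets depend only on $\Sigma(X)$, and they grow with it.

\section{Arithmetical soundness}\label{sec:sound}

We fix a tower and let $\cP$ be the set of prime filters of sentences that contain $\HA$.
An implication $A\to B$ is provable in $\HA$ iff every $R\in\cP$ that contains $A$ contains $B$.
For $R\in\cP$, the sets $\Gamma_i(R)$ and $\Delta_i(R)$ are filters, and
\[
  H_i\cup\Sigma(R)\subseteq\Gamma_i(R)\subseteq\Delta_i(R),\qquad C_i\subseteq\Delta_i(R).
\]
The instances of (A1), (A3) and (A4) are implications between members of $\Sigma$.
Hence they are provable in $\HA$ and belong to $R$.

Church's rule lets us split a provable disjunction by $\Sigma_1$-sentences.

\begin{lemma}\label{lm:split}
For all $i\leq n$, $S\in\Sigma$ and sentences $A_0,A_1$, there are $T_0,T_1\in\Sigma$ such that
\[
  \HA\vdash\Box_i(S\to A_0\vee A_1)\to\Box_i(S\to T_0\vee T_1)\wedge\Box_i(T_0\to A_0)\wedge\Box_i(T_1\to A_1).
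\]
\end{lemma}
\begin{proof}
We may assume that $S$ is $\exists x\,\delta(x)$.
Let $F(x,y)$ be $\delta(x)\to(y=0\wedge A_0)\vee(y=1\wedge A_1)$.
Since $\delta$ is decidable, $\HA$ proves $(S\to A_0\vee A_1)\to\forall x\exists y\,F$.
Let $G(e,p)$ be the primitive recursive statement that $\langle e,p\rangle$ is the least pair in which $p$ is an $H_i$-proof of $\forall x\exists y\,(\set{\overline e}(x)=y\wedge F(x,y))$.
For $b\leq1$ put
\[
  T_b:=\exists e\exists p\exists x\,\bigl(G(e,p)\wedge\delta(x)\wedge\set{e}(x)=b\bigr).
\]
Reason in $\PA$ and assume $\Box_i(S\to A_0\vee A_1)$.
By (A2) there are $e,p$ with $G(e,p)$.
Then $H_i$ proves $G(\overline e,\overline p)$, and so it proves $T_b\leftrightarrow\exists x\,(\delta(x)\wedge\set{\overline e}(x)=b)$.
Together with the sentence proved by $p$, this yields $S\to T_0\vee T_1$ and $T_b\to A_b$ in $H_i$.
So the required implication is provable in $\PA$.
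It is an implication between members of $\Sigma$, hence provable in $\HA$.
\end{proof}

\begin{theorem}\label{th:sound}
If $\HP_n\vdash\phi$, then $\HA\vdash\phi^*$ for every realization $*$.
\end{theorem}
\begin{proof}
Note that $\sigma^*\in\Sigma$ for every $\sigma\in\Sigma$.
The rules and the schemata (K), (L), $(\Sigma)$, (M), (EM) and (ER) are immediate.

For (DP), apply Lemma~\ref{lm:split} with $S=\top$ and reason in $H_j$.
From $\Box_i(A_0\vee A_1)$ we get $\Box_i(T_0\vee T_1)$, and so $T_0\vee T_1$ by reflection.
If $T_b$ holds, then $\Box_iT_b$ and hence $\Box_iA_b$.
Thus $H_j$ proves the formula under $\Box_j$ in (DP), and $\HA$ proves that it does.

For the remaining schemata, fix $R\in\cP$ and put $\Gamma=\Gamma_i(R)$.
Write $A\rhd B$ if, for all $S\in\Sigma$, $S\to A\in\Gamma$ implies $S\to B\in\Gamma$.
We have three basic cases.
\begin{itemize}
\item $A\rhd\Box_iA$. If $S\to A\in\Gamma$, then $\Box_i(S\to A)\in\Sigma(R)\subseteq\Gamma$. Since $S\to\Box_iS\in\Gamma$, we get $S\to\Box_iA\in\Gamma$.
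\item $A\rhd B$ for every Visser step $(A,B)$, by (A3).
\item $A\rhd T$ whenever $A\to T\in\Delta_i(R)$. If $S\to A\in\Gamma$, then $S\to T\in\Delta_i(R)$, and (A1) applies.
\end{itemize}
Next, $A\rhd B$ implies $(S'\to A'\vee A)\rhd(S'\to A'\vee B)$ for all $S'\in\Sigma$ and all $A'$.
Indeed, let $S\wedge S'\to A'\vee A\in\Gamma$.
By Lemma~\ref{lm:split}, $\Gamma$ contains $S\wedge S'\to T_0\vee T_1$, $T_0\to A'$ and $T_1\to A$ for suitable $T_0,T_1$.
Then it contains $T_1\to B$, and so $S\wedge S'\to A'\vee B$.

Hence $\rhd$ is preserved by realized contexts.
Taking $S=\top$, we see that $R$ contains the conclusion of any realized instance of (Le), (V) or (Mix) whose premises it contains.
As $R$ was arbitrary, these instances are provable in $\HA$.
\end{proof}

\section{Finite diagrams}\label{sec:diagrams}

In this section we extract a finite witness from the unprovability of a formula.
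No arithmetic is involved.

\subsection{Types and diagrams}

Fix a finite set $\Phi$ of modal formulas that is closed under subformulas.
A \emph{type} is a set $t\subseteq\Phi$ with $\bot\notin t$ such that, for formulas in $\Phi$:
\begin{itemize}
\item $\alpha\wedge\beta\in t$ iff both $\alpha,\beta\in t$, and $\alpha\vee\beta\in t$ iff $\alpha\in t$ or $\beta\in t$;
\item $\alpha,\alpha\to\beta\in t$ implies $\beta\in t$, and $\beta\in t$ implies $\alpha\to\beta\in t$.
\end{itemize}
A type $t$ \emph{fits} a set $y\subseteq\Phi$ if $t\subseteq y$ and $\alpha\in t$ whenever $\alpha\to\beta\in y\setminus t$.
The intersection of no types is $\Phi$.

If $Q$ is a prime filter, then $Q\cap\Phi$ is a type.
If $Q$ is maximal consistent, this type fits $\Phi$.
If $Q$ is a tight predecessor of $Q_1,\dots,Q_m$, it fits $\Phi\cap\bigcap_jQ_j$: from $\alpha\notin Q$ and $\alpha\to\beta\in\bigcap_jQ_j$ we get $\alpha\to(\alpha\to\beta)\in Q$.

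We consider finite trees $(W,\leq)$ with least node $\rho$, in which each edge is either \emph{intuitionistic} or \emph{modal}.
Accordingly we speak of intuitionistic and modal children.
The set $\cone(w)$ consists of the nodes reached from $w$ by zero or more intuitionistic edges.
A \emph{level function} is a map $\ell\colon W\to\set{0,\dots,n}$ with $\ell(\rho)=0$ that is constant along intuitionistic edges.
We put
\[
  w\lhd_iv\quad\text{iff}\quad w\leq v\ \text{ and }\ \bigl(\ell(v)>i,\ \text{ or }\ \ell(v)=i\text{ and }v\notin\cone(w)\bigr).
\]
Notice that $w\lhd_iw$ when $\ell(w)>i$. This is how reflection enters.

\begin{definition}
A \emph{diagram} over $\Phi$ is such a tree with a level function, types $q_w,d_w$ for $w\in W$, and sets of types $\cT_w^a$ for $w\in W$ and $a\leq\ell(w)$, subject to the following conditions.
\begin{itemize}
\item[(D1)] $q_w,d_w\in\cT_w^a$, and all members of $\cT_w^a$ contain the same modal atoms.
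\item[(D2)] $q_w$ fits $\bigcap\set{q_v\mid v\text{ an intuitionistic child of }w}$, and $d_w$ fits $\Phi$.
\item[(D3)] For every $Y\subseteq\bigcup\set{\cT_v^b\mid w\leq v,\ a\leq b\leq\ell(v)}$, some member of $\cT_w^a$ fits $\bigcap Y$.
\item[(D4)] If $\Box_i\psi\in\Phi\setminus q_w$, then $w$ has a modal child $v$ of level $i$ with $\psi\notin q_v$.
If $\tri_i\psi\in\Phi\setminus q_w$, then $w$ has a modal child $v$ of level $i$ with $\psi\notin d_v$.
\item[(D5)] Let $w\lhd_iv$. If $\Box_i\psi\in q_w$, then $\psi\in t$ for all $t\in\cT_v^b$ with $i\leq b\leq\ell(v)$.
If $\tri_i\psi\in q_w$, then $\psi\in d_v$.
\end{itemize}
The diagram \emph{refutes} $\phi$ if $\phi\in\Phi\setminus q_\rho$.
\end{definition}

Informally, a node is a state of the $\Sigma_1$-sentences.
The type $d_w$ is used for classical theories in state $w$, and $\cT_w^a$ contains the types available to extensions of $H_a$ in that state.
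The types $q_w$ form the countermodels.

\subsection{Constructing a diagram}

Let $P\supseteq\HP_n$ be prime and let $i\leq n$.
Then $\Gamma_i(P)\subseteq\Delta_i(P)$ are filters containing $\HP_n\cup\Sigma(P)$.
A \emph{$(P,i)$-step} is a pair of one of three kinds: a pair $(\phi,\Box_i\phi)$, a Visser step, or a pair $(\phi,\tau)$ with $\phi\to\tau\in\Delta_i(P)$.
A filter $X$ is \emph{$(P,i)$-closed} if $\cK[\phi]\in X$ implies $\cK[\phi']\in X$ for all contexts $\cK$ and all $(P,i)$-steps $(\phi,\phi')$.
Axioms (Le), (V) and (Mix) say precisely that $\Gamma_i(P)$ is $(P,i)$-closed.

\begin{lemma}\label{lm:closed}
We have the following.
\begin{enumerate}
\item If $X$ is $(P,i)$-closed and $Q\supseteq X$ is prime, then there is a $(P,i)$-closed prime filter $E$ with $X\cup\Sigma(Q)\subseteq E\subseteq Q$.
\item If $E$ is $(P,i)$-closed and prime, then there is a maximal consistent filter $D\supseteq E\cup\Delta_i(P)$ with $\Sigma(D)=\Sigma(E)$.
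\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1.
Put $Y=X+\Sigma(Q)$.
The intersection of a chain of prime filters is prime, so there is a minimal prime filter $E$ with $Y\subseteq E\subseteq Q$.
For every $\xi\in E$ there is $\psi\notin E$ with $\psi\vee\xi\in Y$.
Otherwise the prime filter theorem would give a prime filter between $Y$ and $E\setminus\set\xi$.

Now let $\cK[\phi]\in E$ and let $(\phi,\phi')$ be a step.
There are $\psi\notin E$ and $\sigma\in\Sigma(Q)$ with $\sigma\to(\psi\vee\cK[\phi])\in X$.
Since $\sigma\to(\psi\vee\cK)$ is a context, $\sigma\to(\psi\vee\cK[\phi'])\in X$.
As $\sigma\in E$ and $\psi\notin E$, we obtain $\cK[\phi']\in E$.

Proof of 2.
It suffices to show that $E\cup\Delta_i(P)\cup\set{\neg\tau\mid\tau\in\Sigma\setminus E}$ generates a consistent filter.
If not, then $\phi\to\neg\neg\tau\in\Delta_i(P)$ for some $\phi\in E$ and $\tau\in\Sigma\setminus E$.
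By (EM), $\phi\to\tau\in\Delta_i(P)$.
So $(\phi,\tau)$ is a step and $\tau\in E$, a contradiction.
\end{proof}

\begin{theorem}\label{th:diagram}
Suppose $\HP_n\nvdash\phi$, and let $\Phi$ be the set of subformulas of $\phi$.
Then some diagram over $\Phi$ refutes $\phi$.
Its height is at most $(|\Phi|+1)^2$ and each node has at most $|\Phi|$ children.
\end{theorem}
\begin{proof}
\emph{The tree.}
We attach to each node $w$ a prime filter $Q_w\supseteq\HP_n$, starting with $Q_\rho\not\ni\phi$.
A node $w$ receives the following children.
\begin{itemize}
\item For each $\alpha\to\beta\in\Phi\setminus Q_w$ with $\alpha\notin Q_w$, an intuitionistic child $v$ with $Q_w\cup\set\alpha\subseteq Q_v$ and $\beta\notin Q_v$.
\item For each $\Box_i\psi\in\Phi\setminus Q_w$, a modal child $v$ of level $i$ with $\Gamma_i(Q_w)\cup\set{\Box_i\psi}\subseteq Q_v$ and $\psi\notin Q_v$.
\item For each $\tri_i\psi\in\Phi\setminus Q_w$, a modal child $v$ of level $i$ with $\Delta_i(Q_w)\cup\set{\tri_i\psi}\subseteq Q_v$ and $\psi\notin Q_v$. We call it a \emph{$\tri$-child}.
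\end{itemize}
The modal children exist by (L).
The set $\Sigma(Q_w)$ grows along all edges.
A modal edge adds a modal atom of $\Phi$, and an intuitionistic edge properly enlarges $Q_w\cap\Phi$.
This gives the bounds.
For $v\notin\cone(\rho)$, let $\pi(v)$ be the lower end of the last modal edge on the path to $v$.

\emph{The filters $E_w$ and $D_w$.}
For every $w$ we choose a filter $E_w\subseteq Q_w$ with the extension property and a maximal consistent filter $D_w\supseteq E_w$.
They will satisfy $\Sigma(E_w)=\Sigma(D_w)=\Sigma(Q_w)$, and $E_w$ will grow along intuitionistic edges.

For $w\in\cone(\rho)$, let $E_w$ be generated by $\Sigma(Q_w)$, and treat modal atoms as propositional atoms.
Given prime filters $Q_1,\dots,Q_m\supseteq E_w$, take the disjoint union of the submodels they generate in the canonical Kripke model of $\IPC$.
Add a new root at which the true atoms are exactly the modal atoms in $Q_w$.
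The formulas forced at the root form the required tight predecessor.
Let $D_w$ be the set of formulas forced in the model consisting of this root alone.

For $v\notin\cone(\rho)$, we obtain $E_v$ from Lemma~\ref{lm:closed}(1) with $Q=Q_v$.
If $v$ is a modal child of $w$, we take $X=\Gamma_{\ell(v)}(Q_w)$.
If $v$ is an intuitionistic child of $w$, we take $X=E_w$.
Thus $E_v$ is prime and $(Q_{\pi(v)},\ell(v))$-closed, and it has the extension property by Lemma~\ref{lm:tight}.
Let $D_v=Q_v$ if $v$ is a $\tri$-child; this filter is maximal consistent by (EM).
Otherwise take $D_v$ from Lemma~\ref{lm:closed}(2).
In both cases
\begin{equation}\label{eq:parent}
  \Gamma_{\ell(v)}(Q_{\pi(v)})\subseteq E_v,\qquad\Delta_{\ell(v)}(Q_{\pi(v)})\subseteq D_v .
\end{equation}

\emph{The lower levels.}
Put $E_w^{\ell(w)}=E_w$, and put $E_w^a=\Gamma_a(Q_w)$ for $a<\ell(w)$.
Let $a<\ell(w)$, so that $w\notin\cone(\rho)$.
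By \eqref{eq:parent} and (ER), $E_w$ contains every $\Box_a\psi\to\psi$, and $D_w$ contains every $\tri_a\psi\to\psi$.
Both contain $\Sigma(Q_w)$, so
\begin{equation}\label{eq:lower}
  \Gamma_a(Q_w)\subseteq E_w,\qquad\Delta_a(Q_w)\subseteq D_w .
\end{equation}
In particular $E_w^a$ is consistent and $\Sigma(E_w^a)=\Sigma(Q_w)$.
By \eqref{eq:parent} and (DP), $Q_w$ contains every $\Box_a(\psi\vee\chi)\to\Box_a\psi\vee\Box_a\chi$, so $E_w^a$ is prime.
By (V) it is Visser-closed, so it has the extension property.
By (M) and \eqref{eq:lower}, $E_w^a\subseteq E_w^b$ for $a\leq b\leq\ell(w)$.

\emph{Monotonicity.}
We claim that
\begin{equation}\label{eq:acc}
  w\lhd_iv\quad\text{implies}\quad\Gamma_i(Q_w)\subseteq E_v^i\ \text{ and }\ \Delta_i(Q_w)\subseteq D_v .
\end{equation}
If $i<\ell(v)$, this follows from $\Sigma(Q_w)\subseteq\Sigma(Q_v)$ and \eqref{eq:lower}.
If $i=\ell(v)$, then $v\notin\cone(w)$, so $w\leq\pi(v)$ and \eqref{eq:parent} applies.

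Moreover, $E_w^a\subseteq\Gamma_a(Q_w)$ for all $a\leq\ell(w)$.
For $a<\ell(w)$ this is the definition, and on $\cone(\rho)$ it follows from $(\Sigma)$.
In the remaining case $\psi\in E_w$ implies $\Box_a\psi\in E_w\subseteq Q_w$ by closedness.
We conclude that
\begin{equation}\label{eq:mono}
  E_w^a\subseteq E_v^b\qquad\text{whenever }w\leq v,\ a\leq\ell(w)\text{ and }a\leq b\leq\ell(v).
\end{equation}
Indeed, it suffices to treat $b=a$.
If $w\lhd_av$, use \eqref{eq:acc}.
Otherwise $v\in\cone(w)$ and $a=\ell(v)=\ell(w)$, and the claim is $E_w\subseteq E_v$.

\emph{The diagram.}
Put $q_w=Q_w\cap\Phi$, $d_w=D_w\cap\Phi$, and
\[
  \cT_w^a=\set{Q\cap\Phi\mid Q\text{ is prime},\ E_w^a\subseteq Q,\ \Sigma(Q)=\Sigma(Q_w)}.
\]
Conditions (D1), (D2) and (D4) hold by construction, and (D5) follows from \eqref{eq:acc}.
For (D3), take $d_w$ if $Y$ is empty.
Otherwise, by \eqref{eq:mono}, the members of $Y$ come from prime filters containing $E_w^a$.
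The extension property of $E_w^a$ then gives a member of $\cT_w^a$ that fits $\bigcap Y$.
\end{proof}

\section{Arithmetical completeness}\label{sec:complete}

We fix a tower and a diagram over $\Phi$.
We first represent the nodes by $\Sigma_1$-sentences, then assign types to prime filters of sentences, and finally verify the resulting realization.

\subsection{The Solovay function}

Add a new node $0$ whose only child is $\rho$, joined to it by a modal edge.
We keep the letter $W$ for the old nodes.
By the diagonal lemma we define a primitive recursive function $h$, whose values are pairs of a node and a number called the \emph{rank}, together with the sentences
\[
  S_w:=\exists x\exists r\,h(x)=(w,r),\qquad\Mv_w:=S_w\to\bigvee\set{S_v\mid v\text{ a child of }w}.
\]
So $\Mv_w$ says that $h$ does not stop at $w$.
Put $h(0)=(0,0)$, and let $h(x)=(w,r)$.
We put $h(x+1)=(v,r')$ if $x$ codes a tuple $(v,r',p,z)$ such that
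\begin{enumerate}
\item $p$ is a proof of $\Mv_v$ from axioms of $C_{\ell(v)}$ with G\"odel numbers at most $r'$, and
\item $v$ is a modal child of $w$, or $v$ is an intuitionistic child of $w$ and $r'<r$.
\end{enumerate}
Otherwise $h(x+1)=h(x)$.
The entry $z$ makes every proof reappear at arbitrarily late stages.

\begin{lemma}\label{lm:solovay}
We have the following.
\begin{enumerate}
\item $\HA$ proves $S_0$, proves $S_v\to S_w$ for $w\leq v$, and proves $\neg(S_u\wedge S_v)$ for incomparable $u,v$.
\item If $v$ is a modal child of $w$, then $\HA\vdash\tri_{\ell(v)}\Mv_v\to\Mv_w$.
\item If $w\in W$ and $u\in\cone(w)$, then $\HA\vdash S_w\to\Box_{\ell(w)}\Mv_u$.
\item If $w\in W$ and $\ell(w)<j\leq n$, then $H_j\vdash\Mv_w$.
\item $S_\rho$ is false in $\mathbb N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sentences in 1--3 are equivalent to implications between members of $\Sigma$, so we may argue in $\PA$.
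Items 1 and 2 are clear from the definition of $h$.

Proof of 3.
Put $i=\ell(w)$, and assume that $h$ takes the value $(w,r)$.
Then $C_i$ proves this fact.
Along intuitionistic edges the level is constant and the rank decreases.
So $C_i$ proves that $h$ can enter $u$ only with a rank at most $\overline r$, and hence it proves $S_u\to\tri_i^{\overline r}\Mv_u$.
By \eqref{eq:refl} it proves $S_u\to\Mv_u$, which is equivalent to $\Mv_u$.
By (A1), $H_i$ proves $\Mv_u$ too.

Proof of 4.
By 3 and reflection, $H_j\vdash S_w\to\Mv_w$.

Proof of 5.
Otherwise $h$ stops at some $w\in W$.
By 3, $C_n$ proves $\Mv_w$, and it also proves the true sentence $S_w$.
By $\Sigma_1$-soundness $h$ reaches a child of $w$, a contradiction.
\end{proof}

By item 1, for each $R\in\cP$ there is a greatest node $w$ with $S_w\in R$.
We call it the \emph{label} $\lambda(R)$.
If $\Sigma(R)\subseteq\Sigma(R')$, then $\lambda(R)\leq\lambda(R')$.
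If $\Mv_w\in R$, then $\lambda(R)\neq w$.
A member of $\cP$ that contains $\PA$ is a complete classical theory, and it has label $w$ as soon as it omits $\Mv_w$.

\begin{definition}
A \emph{copy} of $\cone(v)$ is a family $(R_u)_{u\in\cone(v)}$ in $\cP$ such that, for each $u$, we have $\lambda(R_u)=u$ and $\Dec\notin R_u$, and the prime filters containing $R_u$ are exactly the $R_{u'}$ with $u'\in\cone(u)$.
\end{definition}

\begin{lemma}\label{lm:copies}
Let $R\in\cP$ and let $v$ be a modal child of $\lambda(R)$, of level $i$. Then:
\begin{enumerate}
\item there is $N\in\cP$ with $\Delta_i(R)\subseteq N$ and $\lambda(N)=v$;
\item there is a copy of $\cone(v)$ all of whose members contain $\Gamma_i(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Gamma=\Gamma_i(R)$ and $\Delta=\Delta_i(R)$.

Proof of 1.
By Lemma~\ref{lm:solovay}(2), $\Mv_v\notin\Delta$.
Take a prime filter $N\supseteq\Delta$ that omits $\Mv_v$.

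Proof of 2.
We first find complete theories $N_u\supseteq\Delta$ with $\lambda(N_u)=u$ for all $u\in\cone(v)$, such that $\Sigma(N_u)$ grows along edges.
Start with $N_v=N$.
Suppose $N_u$ is given and $u'$ is an intuitionistic child of $u$.
It suffices to show that $\Mv_{u'}\notin\Delta+\Sigma(N_u)$.

Otherwise $S\to\Mv_{u'}\in\Delta$ for some $S\in\Sigma(N_u)$.
Let $A\in\Delta$ be the conjunction of this sentence with finitely many axioms of $\PA$ that suffice for formalized $\Sigma_1$-completeness for $S$.
Then
\begin{equation}\label{eq:rank}
  \PA\vdash\forall r'\,(S\wedge\tri_i^{r'}A\to\tri_i^{r'}\Mv_{u'}).
\end{equation}
Consider the sentence
\[
  B:=\exists r'\,\bigl(\tri_i^{r'}A\wedge(\tri_i^{r'}\Mv_u\to\Mv_u)\bigr).
\]
By $\Sigma_1$-completeness and \eqref{eq:refl}, $\PA\vdash\tri_iA\to\tri_iB$.
So $\HA$ proves this as well, and $B\in\Delta\subseteq N_u$.
Now reason in a model of $N_u$.
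There $h$ stops at $u$ with some rank $r$, so $\tri_i^r\Mv_u$ holds and $\Mv_u$ fails.
Hence a witness $r'$ for $B$ satisfies $r'<r$.
By \eqref{eq:rank} we have $\tri_i^{r'}\Mv_{u'}$.
So $h$ leaves $u$, a contradiction.

Next we define $R_u\supseteq\Gamma$ with $\Sigma(R_u)=\Sigma(N_u)$, beginning at the top of the cone.
Suppose $u$ has no intuitionistic child.
The set
\[
  \Gamma\cup\set{\neg\Dec}\cup\Sigma(N_u)\cup\set{\neg T\mid T\in\Sigma\setminus N_u}
\]
is consistent.
Otherwise (A4) would give $\neg(S\wedge\neg T)\in\Gamma\subseteq N_u$ for some $S\in N_u$ and $T\notin N_u$.
Let $R_u$ be a maximal consistent filter containing this set.

Suppose now that $u$ has intuitionistic children, and put $E=\Gamma+\Sigma(N_u)$.
Since $E\subseteq N_u$, the filter $E$ is consistent and $\Sigma(E)=\Sigma(N_u)$.
It is Visser-closed by (A3).
It is also prime.
Indeed, if $A_0\vee A_1\in E$, then $S\to A_0\vee A_1\in\Gamma$ for some $S\in\Sigma(N_u)$.
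One of the sentences $T_b$ of Lemma~\ref{lm:split} then lies in $N_u$, and so $A_b\in E$.
Finally, $E\subseteq R_{u'}$ for every intuitionistic child $u'$ of $u$.
By Lemma~\ref{lm:tight}(1), these filters have a tight predecessor $R_u\supseteq E$ with $\Sigma(R_u)=\Sigma(N_u)$.

Every $R_u$ has label $u$ and is contained in a consistent filter containing $\neg\Dec$.
By Lemma~\ref{lm:tight}(2) and induction, its prime extensions are the required ones.
\end{proof}

\subsection{Assigning types}

Let $\cX=\set{R\in\cP\mid S_\rho\in R}$, ordered by inclusion.
For a sentence $A$ put $[A]=\set{R\in\cX\mid A\in R}$.
A subset of $\cX$ is \emph{constructible} if it is a finite union of sets $[A]\setminus[B]$.
These sets form a Boolean algebra.
The downward closure of $[A]\setminus[B]$ in $\cX$ is $\cX\setminus[A\to B]$.
This has two consequences:
\begin{itemize}
\item downward closures of constructible sets are constructible;
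\item every constructible upward closed set has the form $[A]$.
\end{itemize}
For the second, write the complement as $\bigcup_k([A_k]\setminus[B_k])$.
It equals its own downward closure, so we can take $A=\bigwedge_k(A_k\to B_k)$.
A function on a subset of $\cX$ is \emph{constructible} if it has finitely many values and constructible fibres.

Besides its label, we attach two numbers to each $R\in\cX$.
Its \emph{apparent level} is
\[
  a(R)=\min\set{\ell(\lambda(R'))\mid R\subseteq R'\in\cX}.
\]
We put $\kappa(R)=1$ if $R$ contains $\Dec$ and all sentences $S_w\vee\neg S_w$, and $\kappa(R)=0$ otherwise.
The functions $\lambda$, $a$ and $\kappa$ are monotone and constructible, and $a(R)\leq\ell(\lambda(R))$.

\begin{lemma}\label{lm:types}
There is a constructible function $t$ on $\cX$ with the following properties.
\begin{enumerate}
\item $t(R)\in\cT_{\lambda(R)}^{a(R)}$.
\item If $R\subseteq R'$, then $t(R)\subseteq t(R')$.
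\item If $\alpha\to\beta\in\Phi\setminus t(R)$, then $\alpha\in t(R')$ and $\beta\notin t(R')$ for some $R'\supseteq R$.
\item If $\PA\subseteq R$, then $t(R)=d_{\lambda(R)}$.
\item If $v\in W$ and $(R_u)$ is a copy of $\cone(v)$, then $t(R_u)=q_u$ for all $u\in\cone(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define constructible upward closed sets $\varnothing=U_0\subseteq U_1\subseteq\cdots$, and we define $t$ on each of them so that it is constructible and satisfies 1.
Suppose this has been done for $U_k$.
For $R\in\cX\setminus U_k$ put
\[
  y_k(R)=\bigcap\set{t(R')\mid R\subseteq R'\in U_k},\qquad\mu_k(R)=(\lambda(R),a(R),\kappa(R),y_k(R)).
\]
The values of $\mu_k$ lie in a fixed finite poset $M$, ordered componentwise, with inclusion in the last component.
The function $\mu_k$ is monotone.
It is constructible, because $y_k(R)$ is determined by the downward closures of the fibres of $t$ on $U_k$.
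Let
\[
  U_{k+1}=U_k\cup\set{R\in\cX\setminus U_k\mid\mu_k(R')=\mu_k(R)\text{ for all }R'\supseteq R\text{ outside }U_k}.
\]
This set is upward closed.
Its complement is the union, over $m\neq m'$, of the intersections of $\mu_k^{-1}(m)$ with the downward closure of $\mu_k^{-1}(m')$.
So it is constructible.

For $R\in U_{k+1}\setminus U_k$ with $\mu_k(R)=(w,a,\kappa,y)$, we put
\[
  t(R)=\begin{cases}
  d_w&\text{if }\kappa=1,\\
  q_w&\text{if }\kappa=0\text{ and }q_w\text{ fits }y,\\
  \text{the first member of }\cT_w^a\text{ that fits }y&\text{otherwise},
  \end{cases}
\]
where we use some fixed ordering of the types.
The last choice is possible by (D3), since $\lambda$ and $a$ are monotone and 1 holds on $U_k$.
If $\kappa(R)=1$, then all extensions of $R$ have the same label, and so the same value of $\mu_0$.
In this case $R\in U_1$ and $y=\Phi$.
Thus in all three cases $t(R)$ fits $y_k(R)$, lies in $\cT_w^a$, and depends only on $\mu_k(R)$.

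We show that the construction ends.
We claim that if $R\notin U_k$, then $M$ has a strictly increasing chain of $k+1$ elements beginning with $\mu_k(R)$.
This is trivial for $k=0$.
If $R\notin U_{k+1}$, there is $R'\supseteq R$ outside $U_k$ with $\mu_k(R)<\mu_k(R')$.
Since $y_{k+1}(R)\subseteq y_k(R)$, we get $\mu_{k+1}(R)<\mu_k(R')$, and the induction hypothesis applies to $R'$.
Hence $U_{|M|}=\cX$.

Properties 1 and 4 have already been shown.
For the others, let $R\in U_{k+1}\setminus U_k$.

Proof of 2.
If $R'\in U_k$, then $t(R)\subseteq y_k(R)\subseteq t(R')$.
Otherwise $R'\in U_{k+1}$ and $\mu_k(R')=\mu_k(R)$, so $t(R')=t(R)$.

Proof of 3.
We use induction on $k$.
If $\alpha\in t(R)$, take $R'=R$.
Otherwise $\alpha\to\beta\notin y_k(R)$, because $t(R)$ fits $y_k(R)$.
So $\alpha\to\beta\notin t(R'')$ for some $R''\supseteq R$ in $U_k$, and the induction hypothesis applies to $R''$.

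Proof of 5.
We use induction from the top of the cone, with $R=R_u$.
The proper extensions of $R_u$ have labels different from $u$, so they all lie in $U_k$.
Hence $y_k(R_u)$ is the intersection of the $q_{u'}$ with $u'\in\cone(u)\setminus\set u$.
By (D2) these types grow along the cone, and $q_u$ fits their intersection.
As $\kappa(R_u)=0$, we get $t(R_u)=q_u$.
\end{proof}

\subsection{The realization}

For a variable $p\in\Phi$, the set $\set{R\in\cX\mid p\in t(R)}$ is constructible and upward closed.
Let $p^*$ be a sentence such that this set is $[p^*]$.
Realize the other variables arbitrarily.

\begin{lemma}\label{lm:truth}
For all $\psi\in\Phi$ and $R\in\cX$, we have $\psi^*\in R$ iff $\psi\in t(R)$.
\end{lemma}
\begin{proof}
We use induction on $\psi$.
Variables, $\bot$, $\wedge$ and $\vee$ are immediate.
By the prime filter theorem, $\alpha^*\to\beta^*\notin R$ iff some $R'\supseteq R$ in $\cX$ contains $\alpha^*$ and omits $\beta^*$.
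So implications are covered by Lemma~\ref{lm:types}(2) and (3).

It remains to treat modal atoms.
Put $w=\lambda(R)$.
By (D1), $t(R)$ and $q_w$ contain the same ones.
We first claim that every prime filter $R'\supseteq\Gamma_i(R)$ satisfies
\begin{equation}\label{eq:succ}
  R'\in\cX,\qquad a(R')\geq i,\qquad w\lhd_i\lambda(R').
\end{equation}
Put $v=\lambda(R')$.
Since $\Sigma(R)\subseteq R'$, we have $R'\in\cX$ and $w\leq v$.
All extensions of $R'$ contain $H_i$, so by Lemma~\ref{lm:solovay}(4) their labels have level at least $i$.
Thus $\ell(v)\geq a(R')\geq i$.
Suppose that $\ell(v)=i$ and $v\in\cone(w)$.
Then $\ell(w)=i$, and Lemma~\ref{lm:solovay}(3) gives $\Mv_v\in\Gamma_i(R)\subseteq R'$.
This contradicts $\lambda(R')=v$, and the claim follows.

There are now four cases.
\begin{itemize}
\item Let $\Box_i\chi\in q_w$.
By \eqref{eq:succ}, (D5) and Lemma~\ref{lm:types}(1), we have $\chi\in t(R')$ for every prime $R'\supseteq\Gamma_i(R)$.
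By the induction hypothesis all these filters contain $\chi^*$.
So $\chi^*\in\Gamma_i(R)$, that is, $\Box_i\chi^*\in R$.
\item Let $\tri_i\chi\in q_w$.
Every prime $R'\supseteq\Delta_i(R)$ contains $\Gamma_i(R)$ and $\PA$.
By \eqref{eq:succ}, (D5) and Lemma~\ref{lm:types}(4), we have $\chi\in d_{\lambda(R')}=t(R')$.
As before, $\tri_i\chi^*\in R$.
\item Let $\Box_i\chi\in\Phi\setminus q_w$.
Take $v$ from (D4) and a copy of $\cone(v)$ from Lemma~\ref{lm:copies}(2).
Then $\chi\notin q_v=t(R_v)$, so $\chi^*\notin R_v$.
Since $\Gamma_i(R)\subseteq R_v$, we get $\Box_i\chi^*\notin R$.
\item Let $\tri_i\chi\in\Phi\setminus q_w$.
Take $v$ from (D4) and $N$ from Lemma~\ref{lm:copies}(1).
Then $\chi\notin d_v=t(N)$, so $\chi^*\notin N$.
Since $\Delta_i(R)\subseteq N$, we get $\tri_i\chi^*\notin R$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{th:complete}
If a diagram refutes $\phi$, then $H_0\nvdash\phi^*$ for some realization $*$.
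\end{theorem}
\begin{proof}
Let $R$ be the set of true sentences.
By Lemma~\ref{lm:solovay}(5), $\lambda(R)=0$.
Lemma~\ref{lm:copies}(2) gives a copy of $\cone(\rho)$ with $H_0\subseteq R_\rho$.
We have $\phi\notin q_\rho=t(R_\rho)$, so $\phi^*\notin R_\rho$ by Lemma~\ref{lm:truth}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Consequences}\label{sec:cons}

\begin{corollary}
For each $n$, the logic $\HP_n$ is decidable. It belongs to $\mathrm{coNEXPTIME}$.
\end{corollary}
\begin{proof}
Towers of every length exist, by Proposition~\ref{pr:towers}(2) with $C_{i+1}=C_i+\RFN(C_i)$.
So by Theorems~\ref{th:sound}, \ref{th:diagram} and~\ref{th:complete}, $\HP_n\nvdash\phi$ iff $\phi$ is refuted by a diagram within the bounds of Theorem~\ref{th:diagram}.
Such a diagram has size $2^{O(|\Phi|^3)}$, and it can be checked in exponential time.
For (D3), note that only the sets $\bigcap Y\subseteq\Phi$ matter, and these can be generated by repeated binary intersections.
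\end{proof}

Every member of a tower can serve as the metatheory.

\begin{corollary}\label{co:meta}
For any tower and $j\leq n$, we have the following.
\begin{enumerate}
\item $H_j\vdash\phi^*$ for all $*$ iff $\HP_n\vdash\Box_j\phi$.
\item $C_j\vdash\phi^*$ for all $*$ iff $\HP_n\vdash\tri_j\phi$.
\end{enumerate}
Hence the joint provability logic of any selection of theories from a tower, relative to any theory of the tower, is decidable.
\end{corollary}
\begin{proof}
A $\Sigma_1$-sentence is true iff $\HA$ proves it. Apply Theorem~\ref{th:main} to $\Box_j\phi$ and $\tri_j\phi$.
\end{proof}

For example, by Carlson's theorem $\ER$ is the set of formulas $\phi$ in $\tri_0,\tri_1$ with $\HP_1\vdash\tri_0\phi$.
Provability in $\HA+\gamma^*$, for $\gamma$ without variables, is expressed by $\Box_0(\gamma\to\cdot)$, and similarly for the other theories.
So theories such as $\HA+\mathrm{Con}(\PA)$ and $\PA+\mathrm{Con}(\ZF)$ can be added to the selection.

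Let $\HP_n^\Box$ be the logic in the language without the $\tri_i$ that is axiomatized by the $\tri$-free axioms of $\HP_n$ and the same rules.

\begin{theorem}\label{th:boxonly}
For any tower and any $\tri$-free formula $\phi$, we have $\HP_n^\Box\vdash\phi$ iff $\HA\vdash\phi^*$ for all $*$.
\end{theorem}
\begin{proof}
We only need Theorem~\ref{th:diagram} for $\HP_n^\Box$.
Repeat its proof in the smaller language, omitting the filters $\Delta_i$ and the steps of the third kind.
The only change concerns $D_v$ for $v\notin\cone(\rho)$, which we take to be a maximal consistent filter containing $E_v\cup\set{\neg\tau\mid\tau\in\Sigma\setminus E_v}$.
If this set were inconsistent, then $(\tau\to\bot)\to\tau\in E_v$ for some $\tau\in\Sigma\setminus E_v$.
The Visser step with $k=0$ and $\beta=\bot$ would then give $\tau\in E_v$.
\end{proof}

The case $n=0$ recovers Mojtahedi's theorem \cite{Moj}, with a different presentation of the axioms.
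The case $n=1$ gives the bimodal provability logic of $(\HA,\HAS)$ and of $(\HA,\IZF)$.
Apart from the principles of each modality, it needs only $(\Sigma)$, monotonicity, reflection and the formalized disjunction property.

Finally, we show that the joint logic of $\HA$ and $\PA$ is more than the combination of the two unimodal logics with $\Pi_2$-conservativity.
We drop the index $0$.

\begin{proposition}
Replace $(\mathrm{Mix})$ in $\HP_0$ by the schema $\tri(\sigma\to\tau)\to\Box(\sigma\to\tau)$.
The resulting logic does not prove \eqref{eq:mixed}.
\end{proposition}
\begin{proof}
Treat modal atoms as propositional atoms.
Let $\Gamma$ be the set of classical consequences of all modal atoms, and let $\Delta$ be the set of classical consequences of $\Gamma\cup\set{\neg p}$.
Every theorem of the logic lies in $\Gamma$, since each modal axiom has a modal atom as its final conclusion.
Take a classical valuation in which $\Box\phi$ is true iff $\phi\in\Gamma$, and $\tri\phi$ is true iff $\phi\in\Delta$.

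All axioms are true.
For (L), $(\Sigma)$ and (Le), use that $\Gamma$ and $\Delta$ contain all modal atoms.
For (V), use that Visser steps are classically valid, by Peirce's law.
For the new schema, use that modulo $\Gamma$ each member of $\Sigma$ is equivalent to $\top$ or to $\bot$.
The other axioms are clear.
The rules preserve truth of theorems because all theorems lie in $\Gamma$.
But $\Box(p\vee\neg p)$ and $\tri\neg p$ are true, while $\Box\neg p$ is false.
\end{proof}

\section{Conclusion and Future Work}

We determined the joint provability logic of intuitionistic and classical theories that are arranged in a tower, and we proved that it is decidable.
Beyond the obvious axioms, one schema accounts for the interaction between constructive and classical provability of equal strength.
Reflection and the disjunction property account for the interaction between different strengths.

Our theorem does not classify the bimodal provability logics of arbitrary pairs.
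In particular, it leaves open the intuitionistic counterparts of the logics in \cite{Bek96} for which the stronger theory proves only $\Sigma_1$-reflection for the weaker one.
It would also be interesting to have a cut-free calculus for $\HP_n$ extending the calculus for $\ER$ in \cite{SS}.
Diagrams suggest what a failed proof search in such a calculus should look like.

\appendix
\section{Examples of towers}

We prove Proposition~\ref{pr:towers} using three translations.
Two are Kleene's realizability and realizability with truth; see \cite{Tro}.
The third combines the de Jongh translation with Friedman's, as in \cite{Vis}.
Given sentences $G$ and $Z$, let $(\cdot)^\circ$ commute with $\wedge,\vee,\exists$, and put
\begin{align*}
  A^\circ&=A\vee Z\qquad\text{for atomic }A\text{, including }\bot,\\
  (A\to B)^\circ&=(A^\circ\to B^\circ)\wedge\bigl(Z\vee(G\to(A\to B))\bigr),\\
  (\forall x\,A)^\circ&=\forall x\,A^\circ\wedge\bigl(Z\vee(G\to\forall x\,A)\bigr).
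\end{align*}
By induction on $A$, intuitionistic logic proves $Z\to A^\circ$ and $A^\circ\to Z\vee(G\to A)$.
By induction on derivations, the translation preserves intuitionistic consequence.
Here the second implication, applied to the open assumptions, supplies the extra conjuncts in the introduction rules for $\to$ and $\forall$.
The translated axioms of $\HA$ are provable in $\HA$; for induction on $A$ we use induction on $A$ and on $A^\circ$.
It follows that $\HA\vdash S^\circ\leftrightarrow S\vee Z$ for $S\in\Sigma$.

Call an intuitionistic theory $H$ \emph{stable} if $\PA$ proves that $\HA\subseteq H$ and that every sentence $A$ provable in $H$ has the following properties.
First, $H\vdash A^\circ$ for all $G,Z$.
Second, for each of the two realizabilities there is an $e$ such that $H$ proves that $\set{\overline e}(0)$ is defined and realizes $A$.
The three soundness proofs are primitive recursive transformations of derivations.
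So $\HA$ is stable, and for an extension of $\HA$ it suffices to check the additional axioms.

\begin{lemma}\label{lm:stable}
A stable theory $H$ satisfies \textup{(A2)}, \textup{(A3)} and \textup{(A4)}.
\end{lemma}
\begin{proof}
We reason in $\PA$.
For (A2), a realizer with truth of $\forall x\exists y\,F$ computes from each $x$ a $y$ for which $F(x,y)$ is true.
An index for this function is obtained by the $s$-$m$-$n$ theorem.

For (A3), let $A=T\vee A_1\vee\dots\vee A_k$, and suppose $H\vdash S\to((A\to B)\to A)$.
Take
\[
  G=A\to B,\qquad Z=T\vee\bigvee_l(G\to A_l).
\]
In $\HA$ we have $T^\circ\to Z$ and $A_l^\circ\to Z$, and so $A^\circ\to Z$.
Since $Z\to B^\circ$, we obtain $A^\circ\to B^\circ$.
The other conjunct of $G^\circ$ is $Z\vee(G\to G)$, so $\HA\vdash G^\circ$.
By stability $H\vdash S^\circ\to(G^\circ\to A^\circ)$.
Hence $H\vdash S\to Z$, as required.

For (A4), use Kleene's realizability.
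Provably in $\HA$, no number realizes $\Dec$, by the unsolvability of the halting problem.
Also $S$ and $\neg T$ are realizable if they are true.
So $\neg(S\wedge\neg T)$ follows from the realizability of $\neg(\neg\Dec\wedge S\wedge\neg T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:towers}]
Proof of 1.
Friedman \cite{Fri} proves that $\PA$, $\Zt$ and $\ZF$ are $\Pi_2$-conservative over $\HA$, $\HAS$ and $\IZF$ by primitive recursive translations of proofs.
This gives (A1).
By Lemma~\ref{lm:stable}, $(\HA,\PA)$ is adequate.

For $\HAS$ and $\IZF$, conditions (A2) and (A4) follow in the same way from the extensions of the two realizabilities to these theories.
See \cite{Tro} for $\HAS$, and \cite{McC,Rat} for $\IZF$; in \cite{Rat} Church's rule is proved in effective form.
Each soundness proof turns a derivation primitive recursively into a closed application term and a derivation that this term is a realizer.
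The index in (A2) is read off from the term without evaluating it.
So $\PA$ verifies both conditions.

For (A3) we need closure under $(\cdot)^\circ$.
In $\HAS$ or $\IZF$, consider the pairs $(p,q)$ of truth values such that
\[
  Z\to p,\qquad(G\to q)\to q,\qquad p\to Z\vee q .
\]
Ordered componentwise, they form a complete Heyting algebra, with
\begin{gather*}
  \textstyle\bigvee_k(p_k,q_k)=(Z\vee\exists k\,p_k,\ G\to\exists k\,q_k),\qquad
  \bigwedge_k(p_k,q_k)=(\forall k\,p_k\wedge(Z\vee\forall k\,q_k),\ \forall k\,q_k),\\
  (p,q)\Rightarrow(p',q')=\bigl((p\to p')\wedge(Z\vee(q\to q')),\ q\to q'\bigr).
\end{gather*}
In the Heyting-valued model over this algebra, number quantifiers are interpreted by meets and joins over the natural numbers.
So an arithmetical formula $A$ has the value $(A^\circ,G\to A)$.
Heyting-valued models give a syntactic interpretation of $\IZF$ in itself \cite{Gra}.
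The same holds for $\HAS$, where sets are interpreted as functions from numbers into the algebra, coded by pairs of sets.
Hence both theories are verifiably closed under $(\cdot)^\circ$, and the proof of (A3) above applies.

Finally, second-order arithmetic defines truth for first-order arithmetic, and set theory defines truth for second-order arithmetic.
This holds in both logics and gives the reflection conditions.

Proof of 2.
Let $H_0=\HA$, and let $H_{i+1}$ be $\HA+\RFN(H_i)$ together with the $\Pi_2$-theorems of $C_{i+1}$.
The inclusions, the reflection conditions and (A1) are immediate.
We show by induction that $H_i$ is stable, so that Lemma~\ref{lm:stable} applies.

A $\Pi_2$-axiom implies its translation, and it is realized by unbounded search.
Consider an axiom $\forall x\,(\Box_iA(\dot x)\to A(x))$.
The stability of $H_i$ is a $\Pi_2$-statement provable in $\PA$, so it is available in $\HA$.
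It gives $\Box_iA(\dot x)\to\Box_iA^\circ(\dot x)$.
Reflection for $A^\circ$ then yields $\Box_iA(\dot x)\vee Z\to A^\circ(x)$, and the other conjuncts of the translation follow from the axiom itself.
Stability also lets us compute, from $x$ and an $H_i$-proof of $A(\overline x)$, an $e$ such that $H_i$ proves that $\set{\overline e}(0)$ is defined and realizes $A(\overline x)$.
By uniform reflection this statement is true, which gives a realizer of the axiom.
These constructions are primitive recursive in $A$, $G$ and $Z$, so $\PA$ verifies them.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AM} M.~Ardeshir and M.~Mojtahedi. The $\Sigma_1$-provability logic of HA. \emph{Ann. Pure Appl. Logic} 169, 2018.
\bibitem{BS} J.~Becker and B.~Sierra Miranda. Solovay's construction via proof search. arXiv:2611.17165, 2026.
\bibitem{Bek94} L.~D. Beklemishev. On bimodal logics of provability. \emph{Ann. Pure Appl. Logic} 68, 1994.
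\bibitem{Bek96} L.~D. Beklemishev. Bimodal logics for extensions of arithmetical theories. \emph{J. Symbolic Logic} 61, 1996.
\bibitem{BV} L.~D. Beklemishev and A.~Visser. Problems in the logic of provability. In \emph{Mathematical Problems from Applied Logic I}, Springer, 2006.
\bibitem{Ber} A.~Berarducci. The interpretability logic of Peano arithmetic. \emph{J. Symbolic Logic} 55, 1990.
\bibitem{Car} T.~Carlson. Modal logics with several operators and provability interpretations. \emph{Israel J. Math.} 54, 1986.
\bibitem{Fri} H.~Friedman. Classically and intuitionistically provably recursive functions. In \emph{Higher Set Theory}, Lecture Notes in Math. 669, Springer, 1978.
\bibitem{Ghi} S.~Ghilardi. Unification in intuitionistic logic. \emph{J. Symbolic Logic} 64, 1999.
\bibitem{Gra} R.~J. Grayson. Heyting-valued models for intuitionistic set theory. In \emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979.
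\bibitem{Iem01} R.~Iemhoff. On the admissible rules of intuitionistic propositional logic. \emph{J. Symbolic Logic} 66, 2001.
\bibitem{Iem03} R.~Iemhoff. Preservativity logic: an analogue of interpretability logic for constructive theories. \emph{Math. Logic Quarterly} 49, 2003.
\bibitem{KL} G.~Kreisel and A.~L\'evy. Reflection principles and their use for establishing the complexity of axiomatic systems. \emph{Z. Math. Logik Grundlagen Math.} 14, 1968.
\bibitem{McC} D.~C. McCarty. Realizability and recursive set theory. \emph{Ann. Pure Appl. Logic} 32, 1986.
\bibitem{Moj19} M.~Mojtahedi. Hard provability logics. arXiv:1911.04284, 2019.
\bibitem{Moj} M.~Mojtahedi. On the provability logic of HA. arXiv:2206.00445, 2022.
\bibitem{Mon} F.~Montagna. Provability in finite subtheories of PA and relative interpretability: a modal investigation. \emph{J. Symbolic Logic} 52, 1987.
\bibitem{Rat} M.~Rathjen. Metamathematical properties of intuitionistic set theories with choice principles. In \emph{New Computational Paradigms}, Springer, 2008.
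\bibitem{Sha} V.~Yu. Shavrukov. The logic of relative interpretability over Peano arithmetic. Preprint, Steklov Mathematical Institute, 1988.
\bibitem{SS} B.~Sierra Miranda and T.~Studer. Proof theory for bimodal provability logics. arXiv:2605.12351, 2026.
\bibitem{Smo} C.~Smory\'nski. Applications of Kripke models. In \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973.
\bibitem{Sol} R.~M. Solovay. Provability interpretations of modal logic. \emph{Israel J. Math.} 25, 1976.
\bibitem{Tro} A.~S. Troelstra. Realizability. In \emph{Handbook of Proof Theory}, Elsevier, 1998.
\bibitem{Vis} A.~Visser. Substitutions of $\Sigma^0_1$-sentences: explorations between intuitionistic propositional logic and intuitionistic arithmetic. \emph{Ann. Pure Appl. Logic} 114, 2002.
\bibitem{VZ} A.~Visser and J.~Zoethout. Provability logic and the completeness principle. \emph{Ann. Pure Appl. Logic} 170, 2019.
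\end{thebibliography}

\end{document}
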